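\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sB}{{\mathscr B}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\vp}{\varphi}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{d-thm}[lem]{\sc Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}

\title{Four non-interpolating affine algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pingali and Varolin studied Bargmann-Fock interpolation from the curves $x^2y^2=1$ and $xy^2=1$ and the surfaces $z=x^2y^2$ and $z=xy^2$. We show by one short argument that none of the four is interpolating for any Bargmann-Fock weight. This reproves their two non-interpolation theorems in full. It also extends to all weights the erratum in which their two interpolation theorems were disproved for the Gaussian weight.
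\end{abstract}

\maketitle

\section{Introduction}

The interpolation problem asks which hypersurfaces of $\bbC^n$ have the property that their square-integrable holomorphic functions all extend to square-integrable entire functions. To fix the norms, write $dd^c=\sqrt{-1}\,\di\dbar$ and $\omega_o=dd^c|w|^2$. Let $dV$ be Lebesgue measure and let $dA$ be Euclidean area on a hypersurface.

\begin{defn}
A real function $\vp\in\sC^2(\bbC^n)$ is a \emph{Bargmann-Fock weight} if there are constants $0<m\le M$ with
\begin{equation}\label{bf}
m\omega_o\le dd^c\vp\le M\omega_o .
\end{equation}
Such a weight and a smooth hypersurface $Z\subset\bbC^n$ determine the Hilbert spaces
\begin{align*}
\sB_n(\vp)&:=\Big\{F\in\cO(\bbC^n)\ ;\ \|F\|^2:=\int_{\bbC^n}|F|^2e^{-\vp}dV<\infty\Big\},\\
\fB_{n-1}(Z,\vp)&:=\Big\{f\in\cO(Z)\ ;\ \|f\|_Z^2:=\int_Z|f|^2e^{-\vp}dA<\infty\Big\}.
\end{align*}
We call $Z$ \emph{interpolating} if every $f\in\fB_{n-1}(Z,\vp)$ has an extension in $\sB_n(\vp)$.
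\end{defn}

For $n=1$, interpolation is characterized by separation and density \cite{bo,os}. In higher dimensions it suffices that $Z$ have upper density less than $1$ and be \emph{uniformly flat}, meaning that it has a tubular neighborhood of constant radius \cite{osv,pv16}. Algebraic hypersurfaces have density zero, so among them only the non-uniformly flat ones are in question; see \cite{wz} for a recent discussion.

\subsection{Results}

In \cite{pv}, Pingali and Varolin examined four such hypersurfaces:
\begin{align*}
C_1&=\{x^2y^2=1\}\subset\bbC^2, & \Sigma&=\{x^2y^2=z\}\subset\bbC^3,\\
C_2&=\{xy^2=1\}\subset\bbC^2, & S&=\{xy^2=z\}\subset\bbC^3.
\end{align*}
Their Theorems 1 and 4 say that $C_1$ and $\Sigma$ are not interpolating for any Bargmann-Fock weight. Their Theorems 2 and 3 assert that restriction to $C_2$ and to $S$ is bounded and surjective. \emph{The surjectivity assertions are false}, so that part of their result cannot be reproved: in the erratum \cite{mpv}, Mandal, Pingali and Varolin show that $C_2$ and $S$ are not interpolating for the Gaussian weight $|w|^2$. We prove the corrected statement for all weights.

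\begin{thm}\label{main}
Let $Z\subset\bbC^n$ be one of $C_1$, $C_2$, $S$, $\Sigma$, and let $\vp\in\sC^2(\bbC^n)$ satisfy \eqref{bf}. Then the restriction map $\sR_Z:\sB_n(\vp)\to\fB_{n-1}(Z,\vp)$ is bounded, and some $f\in\fB_{n-1}(Z,\vp)$ has no extension in $\sB_n(\vp)$.
\end{thm}

Theorem \ref{main} contains Theorems 1 and 4 of \cite{pv}, the boundedness assertions of Theorems 2 and 3, and the result of \cite{mpv} just quoted. To our knowledge, the failure of interpolation on $C_2$ and $S$ for \emph{every} weight is new.

For the Gaussian weight, one explicit function serves for all four hypersurfaces. The lack of an explicit example on $C_1$ was noted in \cite[\S4]{pv}.

\begin{thm}\label{explicit}
If $\vp(w)=|w|^2$, then in each of the four cases of Theorem \ref{main} one can take $f$ to be the restriction to $Z$ of
\[
y\,h(x),\qquad\text{where}\quad h(x):=\sum_{j\ge1}\frac{x^j}{\sqrt{j\cdot j!}}.
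\]
\end{thm}

The two proofs are independent, and the second uses only calculus and Cauchy's estimates.

\subsection{Ideas behind the proofs}

As in \cite{pv}, we follow the scheme by which interpolating sequences are shown to be separated \cite{os}. One looks for a function of bounded norm on $Z$ that vanishes at a point $p$ and has weighted size $1$ at a very close point $q$. Every extension of such a function has large norm.

In \cite{pv} this function is built on $C_1$, by normalizing the weight on long bidisks and solving a $\dbar$-equation on the curve. The result is then carried over to $\Sigma$ by an Ohsawa-Takegoshi theorem, after the weight has been corrected for the Ricci curvature of $\Sigma$.

Our observation is that nothing needs to be solved on $Z$. Far out in the $x$-direction, the part of $Z$ near $q$ lies within $O(|p-q|)$ of the hyperplane $\{y=0\}$. So the affine function of $y$ that equals $0$ at $p$ and $1$ at $q$, although steep in $\bbC^n$, is bounded on this part of $Z$. It remains to multiply it by an entire function concentrated at $q$. Neither the curvature nor the connectedness of $Z$ enters, and the four cases are handled together.

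Apart from textbook facts we use only H\"ormander's theorem on $\bbC^n$, once. No result of \cite{pv} or \cite{mpv} is used. The three lemmas below are of a standard kind, and we prove them in full.

\section{Background on area and $L^2$ estimates}

The first lemma is a form of the classical area bound for algebraic sets (cf.\ \cite[\S3]{wz}).

\begin{lem}\label{area}
If $Z\subset\bbC^n$ is a smooth algebraic hypersurface of degree $d$, then
\[
\int_Z e^{-c|w-q|^2}dA(w)\le nd\,(\pi/c)^{n-1}\qquad\text{for all }q\in\bbC^n,\ c>0.
\]
\end{lem}

\begin{proof}
Let $P_j:\bbC^n\to\bbC^{n-1}$ omit the $j$th coordinate. On $Z$ we have $dA=(\omega_o/2)^{n-1}/(n-1)!=\sum_jP_j^*dV$. Almost every fiber of $P_j$ meets $Z$ in at most $d$ points, and $|w-q|\ge|P_jw-P_jq|$. By change of variables, the $j$th summand contributes at most $d\int_{\bbC^{n-1}}e^{-c|\zeta|^2}dV=d(\pi/c)^{n-1}$.
\end{proof}

For a form $\alpha=\sum\alpha_jd\bar w_j$ put $|\alpha|^2=\sum|\alpha_j|^2$. In the next statement $\dbar$ is taken in the sense of distributions.

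\begin{d-thm}[{H\"ormander \cite[Theorem 2.2.1$'$]{h}}]\label{hormander}
Let $\kappa>0$ and let $\Psi-\kappa|w|^2$ be plurisubharmonic on $\bbC^n$. If $\alpha$ is a $\dbar$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\Psi}dV<\infty$, then there is $u\in L^2_{\rm loc}(\bbC^n)$ such that
\[
\dbar u=\alpha\quad\text{and}\quad\int_{\bbC^n}|u|^2e^{-\Psi}dV\le\frac1\kappa\int_{\bbC^n}|\alpha|^2e^{-\Psi}dV .
\]
\end{d-thm}

\section{Pointwise bounds and peak functions}

From now on, the constants implied by $\lesssim$ depend only on $n$, $m$ and $M$.

\subsection{The Bergman and Schwarz inequalities}

\begin{lem}\label{pointwise}
Let $\psi\in\sC^2(\bbC^n)$ satisfy $dd^c\psi\le M\omega_o$, let $F\in\cO(\bbC^n)$, and let $p\in\bbC^n$. Then
\begin{equation}\label{bergman}
|F(p)|^2e^{-\psi(p)}\lesssim\int_{|w-p|<1}|F|^2e^{-\psi}dV .
\end{equation}
If $F(p)=0$ and $0<|q-p|\le1$, then
\begin{equation}\label{schwarz}
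|F(q)|^2e^{-\psi(q)}\lesssim|q-p|^2\int_{\bbC^n}|F|^2e^{-\psi}dV .
\end{equation}
\end{lem}

\begin{proof}
The function $v:=|F|^2e^{M|w-p|^2-\psi}$ is plurisubharmonic because its logarithm is. The sub-mean value inequality for $v$ gives \eqref{bergman}.

Suppose $F(p)=0$ and put $\nu=(q-p)/|q-p|$. Then $F(p+\zeta\nu)/\zeta$ is entire in $\zeta\in\bbC$, so $v(p+\zeta\nu)/|\zeta|^2$ is subharmonic for the same reason. On $|\zeta|=1$ it is $\lesssim\int|F|^2e^{-\psi}dV$ by \eqref{bergman}. By the maximum principle the same bound holds at $\zeta=|q-p|$, which gives \eqref{schwarz}.
\end{proof}

\subsection{Peak functions}

The next proof combines two known devices. One is an approximately holomorphic Gaussian obtained by integrating along rays, as in Donaldson's work \cite{d}. The other is a $\dbar$-correction with a logarithmic pole in the weight, as in \cite{b,t}. For related estimates of the Bergman kernel, see \cite{l}.

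\begin{lem}\label{peak}
Let $\vp$ be a Bargmann-Fock weight. For every $q\in\bbC^n$ there is $G_q\in\cO(\bbC^n)$ with
\[
|G_q(q)|^2e^{-\vp(q)}=1\quad\text{and}\quad|G_q(w)|^2e^{-\vp(w)}\lesssim e^{-\frac m4|w-q|^2}\quad\text{for all }w\in\bbC^n.
\]
\end{lem}

\begin{proof}
After translating and adding a constant to $\vp$, we may assume that $q=0$ and $\vp(0)=0$. The $\sC^1$ function
\[
\theta(w):=\int_0^1\sum_jw_j\frac{\di\vp}{\di w_j}(tw)\,dt
\]
satisfies
\[
2\operatorname{Re}\theta=\vp\quad\text{and}\quad
\frac{\di\theta}{\di\bar w_l}(w)=\int_0^1t\sum_jw_j\frac{\di^2\vp}{\di w_j\di\bar w_l}(tw)\,dt .
\]
Thus $|\dbar\theta|\le\frac M2|w|$ by \eqref{bf}. For $s:=e^{\theta-\frac m2|w|^2}$ we therefore have
\[
s(0)=1,\qquad|s|^2e^{-\vp}=e^{-m|w|^2},\qquad|\dbar s|\le M|w||s| .
\]
Apply Theorem \ref{hormander} with $\alpha=\dbar s$, $\Psi=\vp-\frac m2|w|^2+n\log|w|^2$ and $\kappa=\frac m2$. We obtain $u$ such that $G_0:=s-u$ is entire and
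\[
\int_{\bbC^n}\frac{|u|^2e^{-\vp+\frac m2|w|^2}}{|w|^{2n}}\,dV\le\frac{2M^2}{m}\int_{\bbC^n}|w|^{2-2n}e^{-\frac m2|w|^2}dV\lesssim1 .
\]
Since $u=s-G_0$ is continuous and $|w|^{-2n}$ is not integrable at the origin, $u(0)=0$. Hence $G_0(0)=1$.

Put $\psi=\vp-\frac m4|w|^2$. Since $|w|^{2n}\lesssim e^{\frac m4|w|^2}$, the last display gives $\int|u|^2e^{-\psi}dV\lesssim1$. The same bound holds for $s$, and so for $G_0$. Now \eqref{bergman} yields $|G_0|^2e^{-\psi}\lesssim1$ at every point.
\end{proof}

\section{Proof of Theorem \ref{main}}

Each of the four hypersurfaces has the equation $x^ky^2=z$ with $k\in\{1,2\}$, provided that for the curves we read $z$ as the constant $1$ and omit the third coordinate of every point. We use this convention for the rest of the paper.

\subsection{Boundedness of the restriction}

By Lemma \ref{area}, the area of $Z$ in any unit ball is $\lesssim1$. Integrating \eqref{bergman} with $\psi=\vp$ over $p\in Z$ and using Fubini's theorem, we get $\|F\|_Z\lesssim\|F\|$ for all $F\in\sB_n(\vp)$.

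\subsection{The test functions}

Let $0<\delta\le\frac12$ and $R:=\delta^{-2/k}\ge1/\delta$. The points
\[
p:=(R,-\delta,1)\quad\text{and}\quad q:=(R,\delta,1)
\]
lie on $Z$, and $|q-p|=2\delta\le 1$. With $G_q$ from Lemma \ref{peak}, set
\[
f_\delta:=\frac{y+\delta}{2\delta}\,G_q\Big|_Z,\qquad\text{so that}\quad f_\delta(p)=0,\quad|f_\delta(q)|^2e^{-\vp(q)}=1 .
\]
To estimate its norm, let $w=(x,y,z)\in Z$ and $\rho:=|w-q|$.
\begin{itemize}
\item If $\rho\le R/2$, then $|x|\ge R/2$, so $|y|^2=|z|/|x|^k\le4\delta^2(1+\rho)$.
\item If $\rho>R/2$, then $2\delta\rho>1$, so $|y|\le\delta+\rho\le\delta+2\delta\rho^2$.
\end{itemize}
In both cases $|y+\delta|\le3\delta(1+\rho)^2$. By Lemmas \ref{peak} and \ref{area},
\begin{equation}\label{norm}
\|f_\delta\|_Z^2\lesssim\int_Z(1+\rho)^4e^{-\frac m4\rho^2}dA\lesssim\int_Ze^{-\frac m8\rho^2}dA\lesssim1 .
\end{equation}

\subsection{End of the proof}

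Suppose that $\sR_Z$ is surjective. By the open mapping theorem and \eqref{norm}, each $f_\delta$ has an extension $F_\delta\in\sB_n(\vp)$ with $\|F_\delta\|\le K$, where $K$ does not depend on $\delta$. Since $F_\delta(p)=0$, inequality \eqref{schwarz} gives
\[
1=|F_\delta(q)|^2e^{-\vp(q)}\lesssim\delta^2K^2 .
\]
This is impossible for small $\delta$. \qed

\section{Proof of Theorem \ref{explicit}}

By the orthogonality of monomials, for $t\in\{0,1,2\}$ we have
\begin{equation}\label{series}
\int_\bbC|h(x)|^2|x|^{-t}e^{-|x|^2}dV=\pi\sum_{j\ge1}\frac{\Gamma(j+1-t/2)}{j\cdot j!}.
\end{equation}
The $j$th term is asymptotic to $j^{-1-t/2}$. Thus \eqref{series} is infinite for $t=0$ and finite for $t=k$.

\subsection{The function has finite norm}

Write $\|yh\|_Z^2=\int_\bbC|h(x)|^2e^{-|x|^2}I(x)\,dV(x)$. By \eqref{series} it is enough to show that $I(x)\lesssim|x|^{-k}$. For the curves, summing over the two branches $y=\pm x^{-k/2}$ gives
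\[
I(x)=2|x|^{-k}\Big(1+\tfrac{k^2}{4}|x|^{-k-2}\Big)e^{-|x|^{-k}}\lesssim|x|^{-k}.
\]
For the surfaces, which are graphs over the $(x,y)$-plane,
\begin{equation}\label{fiber}
I(x)=\int_\bbC|y|^2\big(1+k^2|x|^{2k-2}|y|^4+4|x|^{2k}|y|^2\big)e^{-|y|^2-|x|^{2k}|y|^4}dV(y).
\end{equation}
This is bounded for $|x|\le1$. For $|x|\ge1$, the substitution $y=|x|^{-k/2}\eta$ gives
\[
I(x)\le|x|^{-2k}\int_\bbC|\eta|^2\big(1+4|\eta|^4+4|x|^k|\eta|^2\big)e^{-|\eta|^4}dV(\eta)\lesssim|x|^{-k}.
\]

\subsection{Every extension has infinite norm}

Let $F$ be entire and equal to $yh(x)$ on $Z$. For $|x|\ge4$ choose $y$ with $x^ky^2=1$. Then $|y|\le\frac12$ and
\[
h(x)=\frac{F(x,y,1)-F(x,-y,1)}{2y}.
\]
Let $w'$ denote the variables other than $x$. Cauchy's estimates in $w'$ give
\[
|h(x)|^2\le\max_{|\eta|\le1/2}\Big|\frac{\di F}{\di y}(x,\eta,1)\Big|^2\lesssim\int_{\bbC^{n-1}}|F(x,w')|^2e^{-|w'|^2}dV(w').
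\]
Multiply by $e^{-|x|^2}$ and integrate over $|x|\ge4$. The left side diverges by \eqref{series} with $t=0$, so $\|F\|=\infty$. \qed

\subsection{Postscript: division by $y$ on $S$}

The function $h$ also shows where our conclusion parts from the argument for $S$ in \cite{pv}, on which the argument for $C_2$ depends. Lemma 5.4 there asserts that if $g\in\cO(S)$ and $yg$ has finite norm on $S$, then so does $g$. For the Gaussian weight, we have seen that $\|yh\|_S<\infty$. To compute $\|h\|_S$, take $k=1$ and delete the first factor $|y|^2$ in \eqref{fiber}. For $|x|\ge1$ the same substitution bounds the resulting integral below by $\int_\bbC4|\eta|^2e^{-|\eta|^2-|\eta|^4}dV>0$. Hence $\|h\|_S=\infty$ by \eqref{series}.

\end{document}
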